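# All local symmetries and conservation laws in the Lagrangian picture of quantum hydrodynamics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Madelung's fluid form of Schrödinger's equation [1] has a Lagrangian counterpart, in which the state is a continuum of labelled trajectories obeying a variational law of their own [2,3]. This picture contains variables that wave mechanics lacks, so it might possess symmetries and charges that wave mechanics does not display. Conversely, the linear wave equation has many symmetries besides the kinematical ones, and it is not obvious how these act on trajectories.

Holland [4] applied Noether's theorem to the trajectory action, with transformation functions depending on time, label and position. He obtained the 12-parameter Schrödinger group and the mass-preserving relabellings. He also represented a class of linear superpositions by relabellings built from a one-parameter family of solutions. The Noether analysis of transformations depending on the deformation coefficients was left for future work.

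The point symmetries of the wave equation were classified by Niederer and Boyer [5,6], and its higher-order symmetry operators have been much studied [7]. For classical fluids, Noether point symmetries in label space are treated in [8,9], the link between relabelling and vorticity invariants in [10,11], and Eulerian conservation laws of low order in [12]. The closest result that holds to all orders is Shevyakov's recent classification for three-dimensional incompressible Euler flow [13]. It concerns functions of velocity and pressure, and expressly excludes particle labels. We know of no classification to all orders for a compressible fluid in label variables in more than one dimension.

Here we give that classification for the quantum fluid, in every dimension $n\ge2$ and for every smooth potential $V(x,t)$. Transformations and densities may depend smoothly on the labels and on any finite number of derivatives, and symmetries need not be variational. We treat both the unrestricted trajectory law, which is the setting of the Noether analysis in [4], and the quasi-potential flows that represent wavefunctions. The conserved quantities that emerge are of familiar types; the new result is that there are no others. One consequence is that neither linear superposition nor a hidden symmetry such as the Runge–Lenz vector acts locally on the trajectories.

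Several techniques are borrowed. Section 3 adapts the formal diagonalization used for integrable systems in one dimension [14]. Section 4 uses the covariant Poincaré lemma of gauge theory [15]. Section 5 compares two families of characteristics at complex null covectors, as is done in [13].

## 2. Local transformations of the trajectories

### 2.1 Lagrangian picture

Set $\hbar=m=1$. Rescaling the coordinates brings many-body systems into this form. The particle with label $a_\alpha$ is at $x_i=q_i(a,t)$. We write $D$ for the time derivative at fixed $a$, $\partial_t$ for that at fixed $x$, $\partial_\alpha$ for label derivatives and $\nabla=(\partial_i)$ for position derivatives. All are total derivatives. Define

$$F_{i\alpha}=\partial_\alpha q_i,\quad J=\det F>0,\quad \rho=\rho_0(a)/J,\quad s=\log\sqrt\rho,\quad v=Dq. \tag{1}$$

The Lagrangian $\int\rho_0(\tfrac12v^2-\tfrac12|\nabla s|^2-V)\,d^na$ gives the trajectory law

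$$Dv=-\nabla h,\qquad h=V+V_Q,\qquad V_Q=-\tfrac12(\Delta s+|\nabla s|^2). \tag{2}$$

Time ranges over an interval, $x$ over a connected open set where $V$ is smooth, and $a$ over a convex open set where $\rho_0$ is smooth and positive.

A *local function* is a smooth function of $t,a,q,v$ and finitely many label derivatives of $q$ and $v$, defined for all values with $J>0$. Higher time derivatives are eliminated by (2). A *material invariant* is a local function with $DG=0$. The one-form $\theta=v\cdot\partial_\alpha q\,da_\alpha$ obeys

$$D\theta=d(\tfrac12v^2-h), \tag{3}$$

so the components of $\Omega=d\theta$, the Cauchy invariants, are examples. We write $[\Omega]$ for these components and finitely many of their label derivatives.

An infinitesimal transformation of $t,a,q$ is equivalent to the displacement $Q=\delta q-v\,\delta t-F\delta a$ at fixed $t,a$. A *local symmetry* is a local vector $Q$ obeying the linearization of (2):

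$$D^2Q+(Q\cdot\nabla)\nabla h-\nabla\mathcal L\,\mathrm{div}(\rho Q)=0,\qquad \mathcal L\mu=-\frac1{4\rho}\mathrm{div}\Big(\rho\nabla\frac\mu\rho\Big). \tag{4}$$

Here $\mathcal L$ is the linearization of $V_Q$ with respect to $\rho$.

A local function $P$ is a *conserved density* if $DP$ is the label divergence of a local current. It is *null* if its variational derivatives vanish. The sign $\simeq$ denotes equality up to a divergence.

### 2.2 Eulerian picture

We may equally use $a(x,t)$ and $v(x,t)$ as the fields, with

$$\partial_ta=-v\cdot\nabla a,\qquad \partial_tv=-v\cdot\nabla v-\nabla h. \tag{5}$$

The class of local functions is unchanged. A symmetry defines a variation $X$ at fixed $x,t$, commuting with $\partial_t$ and $\nabla$:

$$Xa=-Q\cdot\nabla a,\qquad Xv=DQ-Q\cdot\nabla v,\qquad X\rho=-\mathrm{div}(\rho Q). \tag{6}$$

We identify spatial vectors with one-forms. The vorticity $\omega=dv$ then obeys $(\partial_t+L_v)\omega=0$, where $L$ is the Lie derivative.

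In *quasi-potential flow* the fields are $a$ and $S$, with $v=\nabla S$ and $\partial_tS=-\tfrac12v^2-h$. Then $\psi=\sqrt\rho\,e^{iS}$ satisfies

$$\mathcal S\psi\equiv(i\partial_t+\tfrac12\Delta-V)\psi=0. \tag{7}$$

Local functions may now contain $S$ itself, and a symmetry consists of local functions $Q$ and $XS$. Symmetries and conservation laws need hold only on these flows, so this case requires a separate classification. A *symmetry operator* is a linear spatial differential operator $\mathcal A$, with coefficients depending on $x,t$, that commutes with $\mathcal S$.

### 2.3 The classification

Call $(\tau,Y)$ *admissible* if $\tau=\tau(t)$,

$$Y=\tfrac12\dot\tau x+Ax+c(t) \tag{8}$$

with $A$ constant and antisymmetric, and

$$\nabla\mathcal V=0,\qquad \mathcal V\equiv\tau\partial_tV+Y\cdot\nabla V+\dot\tau V+\tfrac14\dddot\tau x^2+\ddot c\cdot x. \tag{9}$$

We shall prove the following for $n\ge2$.

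**I.** *The local symmetries of the trajectory law are exactly*

$$Q=\tau v-Y+F\eta,\qquad \partial_\alpha(\rho_0\eta_\alpha)=\kappa\rho_0, \tag{10}$$

*where $(\tau,Y)$ is admissible, $\eta=\eta(a,[\Omega])$ and $\kappa$ is constant.*

**II.** *Up to null densities, its conserved densities are exactly*

$$P=P_0+f(a,[\Omega])+C\,P_{\rm hel}, \tag{11}$$

$$P_0=\rho_0\left[\tau\left(\tfrac12v^2+\tfrac12|\nabla s|^2+V\right)-Y\cdot v+\tfrac14\ddot\tau q^2+\dot c\cdot q\right]. \tag{12}$$

*Here $(\tau,Y)$ is admissible, $f$ is arbitrary and $C$ is constant. The helicity, $P_{\rm hel}\,d^na=\theta\wedge\Omega^{(n-1)/2}$, occurs only for odd $n$. The material invariants are exactly the functions of $a$ and $[\Omega]$.*

**III.** *In quasi-potential flow the displacements produced by local symmetries are exactly those of the form (10) with $\eta=\eta(a)$.*

**IV.** *In quasi-potential flow on a simply connected region the conserved densities are, up to null densities, exactly*

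$$P=J\,\mathrm{Re}\left(\psi^*\mathcal A\psi+2\psi^*\chi\right), \tag{13}$$

*where $\mathcal A$ is a formally self-adjoint symmetry operator and $\chi(x,t)$ is a fixed solution of (7).*

### 2.4 Four elementary facts

A prime denotes linearization with respect to the fields at fixed $x,t$. The *order* of a local function in a field is that of the highest derivative on which it depends, or $-1$ if the field is absent. Its *symbol* is the highest-order part of its linearization, with $\nabla$ replaced by a covector $p$. Let $\Gamma$ be the half-space $k_1>0$ and $e_i$ the standard basis.

(i) *If $f$ has order $l\ge0$ in a field and $k\ne0$, then $k\cdot\nabla f$ has order $l+1$.* Indeed, the symbol is multiplied by $k\cdot p$. In particular, $f$ is field-independent if $k\cdot\nabla f$ is.

(ii) *Suppose $k\cdot W=k\cdot\nabla f(k)+G(k)$ on $\Gamma$, where $W$ is independent of $k$. If $G$ has order at most $m\ge0$ in a field, then $f(k)-f(e_1)$ has order at most $m-1$ in it.*

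Subtracting $\nabla f(e_1)$ from $W$, we may assume $f(e_1)=0$. If $f$ has order $l\ge m$, then $W$ has order at most $l+1$, and the symbols at these orders obey $k\cdot\hat W(p)=(k\cdot p)\hat f(k,p)$. For generic $p$, choosing $k\perp p$ shows that $\hat W$ is parallel to $p$. Hence $\hat f$ is independent of $k$. It vanishes at $e_1$, so it is zero, a contradiction.

(iii) *Let the matrix $C(k)$ be linear in $k$, with $\nu\cdot C(k)\tilde\nu=0$ whenever $k\in\Gamma$ and $\nu,\tilde\nu\perp k$. Then $C=k\otimes b+y\otimes k$ for unique vectors $b,y$.*

By subtracting such a matrix, arrange that $C(e_1)=0$. Take $k_1=1$, $\nu=e_i-k_ie_1$ and $\tilde\nu=e_j-k_je_1$, with $i,j\ge2$. The terms of degree one, two and three in $k_2,\dots,k_n$ give $C_{ij}=0$, $k_iC_{1j}=-k_jC_{i1}$ and $C_{11}=0$. Thus $C$ is a constant multiple of $k\otimes e_1-e_1\otimes k$. If $C=0$, both $b$ and $y$ are parallel to every $k$, which gives uniqueness.

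(iv) *If $\sigma=\sigma_\alpha(a)\nabla a_\alpha$ and $\rho^{-1}\mathrm{div}(\rho\sigma)$ is field-independent, then $\sigma=0$.*

Under $a'=-\zeta\cdot\nabla a$, the second-order symbol is $-p^2\sigma\cdot\zeta-(p\cdot\sigma)(p\cdot\zeta)$. Put $\zeta=p$.

## 3. Spacetime symmetries. The Schrödinger group

### 3.1 Separation of the wave mode

A symmetry acts on small disturbances of a flow. We shall isolate the disturbance that propagates as a Schrödinger wave, and show that the action on this mode severely restricts the symmetry.

Write $a'=-\zeta\cdot\nabla a$, $v'=w$ and $s'=r=-\mathrm{div}(\rho\zeta)/2\rho$. The linearized equations are

$$\begin{gathered}D\zeta=\zeta\cdot\nabla v+w,\qquad Dr=-w\cdot\nabla s-\tfrac12\mathrm{div}\,w,\\ \partial_tw=-\nabla(v\cdot w-\tfrac12\Delta r-\nabla s\cdot\nabla r)-i_vdw-i_w\omega .\end{gathered} \tag{14}$$

We use formal pseudodifferential operators. These are series $\sum_{j\le N}f_j(k)$ of complex local functions, smooth in $k\in\Gamma$ and homogeneous of integer degree $j$, with the product

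$$f\circ g=\sum_I\frac1{I!}\,\partial_k^If\,(-i\nabla)^Ig. \tag{15}$$

Thus $k$ represents $-i\nabla$. Each degree of a product is a finite sum, so no question of convergence arises. An operator with nowhere vanishing leading term is invertible. We write $O(j)$ for an operator of order at most $j$.

Consider the free left module generated over these operators by $a'$ and $v'$. Both $\partial_t$ and $X$ act on it, by the Leibniz rule and by $\partial_ta'=(\partial_ta)'$, $Xa'=(Xa)'$, and similarly for $v$. The two actions commute.

Put $\varphi=\Delta^{-1}\mathrm{div}\,w$, $w^\perp=w-\nabla\varphi$ and $Z_\pm=\sqrt\rho\,(r\pm i\varphi)$. Then

$$\mathbf z=(Z_+,Z_-,w^\perp_2,\dots,w^\perp_n,\zeta_2,\dots,\zeta_n)$$

is a basis. Indeed, $w_1^\perp$ and $\zeta_1$ are recovered by operators of order at most zero, from $\mathrm{div}\,w^\perp=0$ and the definition of $r$. Using $dw=dw^\perp$, we find from (14) that $i\partial_t\mathbf z=\mathbf H\mathbf z$, with

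$$\mathbf H=\mathrm{diag}(\tfrac12k^2,-\tfrac12k^2,0,\dots,0)+O(1),\qquad \mathbf H_{11}=\tfrac12k^2+v\cdot k+O(0). \tag{16}$$

Now change basis by $1+T_j$, successively for $j=1,2,\dots$, where $T_j$ has degree $-j$ and occupies the off-diagonal positions of the first row and column. This changes $\mathbf H$ by the matrix commutator of $T_j$ with the diagonal matrix in (16), plus $O(1-j)$. The first diagonal entry differs from all the others, so $T_j$ can be chosen to cancel the terms of degree $2-j$ in those positions. The entry $\mathbf H_{11}$ changes only by $O(0)$.

We obtain a basis whose first member obeys

$$i\partial_tZ=HZ,\qquad H=\tfrac12k^2+v\cdot k+O(0), \tag{17}$$

and whose other members span a submodule invariant under $\partial_t$. Let $RZ$ be the $Z$-component of $iXZ$. The $Z$-component of $\partial_tXZ=X\partial_tZ$ is

$$\partial_tR+i[H,R]=XH=k\cdot Xv+O(0). \tag{18}$$

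### 3.2 A bound on the order

We show that *$R$ has order at most two, whatever the order of $Q$.*

Let $R=f_N+f_{N-1}+\cdots$. By (15), the left side of (18) has the term $k\cdot\nabla f_N$ in degree $N+1$. In degree $N$ it has $k\cdot\nabla f_{N-1}+\mathcal Tf_N$, where

$$\mathcal Tf=\partial_tf-\tfrac i2\Delta f+v\cdot\nabla f-k_j\frac{\partial f}{\partial k_i}\partial_iv_j. \tag{19}$$

For $N\ge2$ both terms vanish. By (i), $f_N$ is field-independent and $f_{N-1}$ contains no derivative of $v$. The coefficient of $\partial_iv_j$ then gives

$$k_i\,\partial f_{N-1}/\partial v_j=k_j\,\partial f_N/\partial k_i.$$

So $\partial f_N/\partial k$ is parallel to $k$, and $f_N=g\,\varepsilon^{N/2}$ with $\varepsilon=\frac12k^2$ and $g$ independent of $k$. Since $k\cdot\nabla g=0$ on $\Gamma$, we have $g=g(t)$.

The formal square root of $H$ can be constructed degree by degree, and it commutes with $H$. Write $R=gH^{N/2}+f+\tilde f+\cdots$, with $f$ and $\tilde f$ of degrees $N-1$ and $N-2$. We have

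$$H^{N/2}=\varepsilon^{N/2}+\tfrac N2\varepsilon^{N/2-1}v\cdot k+O(N-2).$$

Degrees $N$ and $N-1$ of (18) therefore become

$$k\cdot\nabla f+\dot g\,\varepsilon^{N/2}=0, \tag{20}$$

$$k\cdot\nabla\tilde f+\mathcal Tf+\tfrac N2\varepsilon^{N/2-1}k\cdot(\dot gv+g\,\partial_tv)=\delta_{N2}\,k\cdot Xv. \tag{21}$$

By (20), $f$ is field-independent. If $N\ge3$, substitute (5) in (21) and absorb the term containing $h$ into $\tilde f$. The preceding argument now shows that

$$\partial f/\partial k+\tfrac N2g\,\varepsilon^{N/2-1}v$$

is parallel to $k$ for every $v$. As $n\ge2$, this forces $g=0$, and the order of $R$ drops. We may therefore use (20) and (21) with $N=2$, allowing $g=0$.

### 3.3 Transformation of the velocity

Take real parts, put $\tau=\mathrm{Re}\,g$, and keep the names $f,\tilde f$. With $W=Xv-\tau\partial_tv-\dot\tau v$, equation (21) reads

$$k\cdot W=k\cdot\nabla\tilde f+v\cdot\nabla f-k_j\frac{\partial f}{\partial k_i}\partial_iv_j+(\text{field-independent terms}). \tag{22}$$

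By (ii), $\tilde f(k)-\tilde f(e_1)$ contains no derivative of $v$. Subtract $k\cdot\nabla\tilde f(e_1)$ from (22) and differentiate with respect to $\partial_iv_j$. The matrix

$$k_i\frac{\partial}{\partial v_j}\big(\tilde f(k)-\tilde f(e_1)\big)-\frac{\partial f}{\partial k_i}k_j$$

is seen to be linear in $k$. By (iii), there is a vector $Y$, independent of $k$, such that $\partial f/\partial k+Y$ is parallel to $k$. Hence $f=-Y\cdot k+\gamma|k|$. This decomposition is unique, so $Y$ and $\gamma$ depend only on $x,t$.

Since $|k|$ is not a rational function, (20) gives $\nabla\gamma=0$ and $\partial_iY_j+\partial_jY_i=\dot\tau\delta_{ij}$. Thus $Y$ has the form (8), except that $A$ may so far depend on $t$.

The contribution of $\gamma$ to (22) is $-k\cdot\nabla(\gamma\,v\cdot k/|k|)$, which we absorb into $\tilde f$. Move the terms containing $Y$ to the left and apply (ii), with $m=0$, to both fields. This gives

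$$Xv=X_0v+U,\qquad U=\nabla\Phi+B(x,t), \tag{23}$$

$$X_0v=\tau\partial_tv+\dot\tau v+Y\cdot\nabla v-v\cdot\nabla Y-\partial_tY, \tag{24}$$

where $\Phi$ is a local function. By (6), $X_0$ is the variation produced by $Q_0=\tau v-Y$.

The vorticity equation removes $U$. From (23), $X\omega=(\tau\partial_t+L_Y)\omega+\beta$, where $\beta=d(B-\partial_tY)$ is field-independent. We also have the identity

$$[\partial_t+L_v,\ \tau\partial_t+L_Y]=\dot\tau(\partial_t+L_v)-L_{X_0v}.$$

Applying $X$ to $(\partial_t+L_v)\omega=0$ therefore leaves

$$\partial_t\beta+L_v\beta+d\,i_U\omega=0. \tag{25}$$

Suppose $\Phi$ has order $l\ge0$ in $a$, or $l\ge1$ in $v$. The symbol of (25) at order $l+2$ is $\hat\Phi(p)\,p\wedge i_p\omega$. Since $i_p\omega\perp p$, the last factor is nonzero on a dense set, so $\hat\Phi=0$, a contradiction. Hence $\Phi=\Phi(x,t,v)$.

The second-order symbol of (25) in $v$ is now

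$$(w\cdot\partial\Phi/\partial v)\,p\wedge i_p\omega+(U\cdot p)\,p\wedge w=0.$$

Putting $w=p$ gives $\partial\Phi/\partial v=0$, and then $U=0$. In (25), $v$ and $\nabla v$ are arbitrary, so $\beta=0$. Since $dB=dU=0$, it follows that $d(\partial_tY)=0$, and $A$ is constant.

### 3.4 Transformation of the density

Write $Q=Q_0+F\eta$. By (6), $Xv=X_0v$ is equivalent to $D\eta=0$. Thus $\kappa=\rho_0^{-1}\partial_\alpha(\rho_0\eta_\alpha)$ is a material invariant, and $X\rho=X_0\rho-\kappa\rho$. Direct differentiation gives

$$D^2Q_0+(Q_0\cdot\nabla)\nabla h=-\nabla\left[(\tau\partial_t+Y\cdot\nabla+\dot\tau)h+\tfrac14\dddot\tau x^2+\ddot c\cdot x\right],$$

$$X_0V_Q=(\tau\partial_t+Y\cdot\nabla+\dot\tau)V_Q.$$

The first two terms of (4) cancel for $F\eta$. So (4) reduces to

$$\nabla\left[\frac{\mathrm{div}(\rho\nabla\kappa)}{4\rho}-\mathcal V\right]=0. \tag{26}$$

By (i), $\Delta\kappa+2\nabla s\cdot\nabla\kappa$ is field-independent. If $\kappa$ had order $l\ge0$ in $v$, or $l\ge1$ in $a$, nothing could cancel the terms of order $l+2$ in $\Delta\kappa$. Hence $\kappa=\kappa(x,t,a)$, and $D\kappa=0$ gives $\kappa=\kappa(a)$. By (iv), $\kappa$ is constant, and (26) becomes (9). Conversely, these conditions imply (26).

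This proves I, except that $\eta$ is so far known only to be a material invariant. The next section identifies those invariants.

## 4. Noether's theorem in label space

### 4.1 Reduction to pure relabelling

The trajectory law is Hamiltonian, with conjugate fields $q$ and $\rho_0v$. The Hamiltonian form of Noether's theorem [16] states that a conserved density generates a symmetry through

$$\rho_0Q=\delta P/\delta v,\qquad \rho_0DQ=-\delta P/\delta q. \tag{27}$$

We first check (12). With $E_0=\frac12\rho_0(v^2+|\nabla s|^2)$, equation (2) gives

$$D(E_0+\rho_0V)\simeq\rho_0\partial_tV,\qquad D(\rho_0Y\cdot v)\simeq\dot\tau E_0+\rho_0(v\cdot\partial_tY-Y\cdot\nabla V).$$

Hence $DP_0\simeq\rho_0\mathcal V$. For an admissible pair this depends only on $a,t$, and so is a divergence. The symmetry generated by $P_0$ is $Q_0$.

By Sec. 3, we can subtract a suitable $P_0$ from any conserved density and assume $Q=F\eta$, with $D\eta=0$ and $\kappa$ constant. Use $(q,\theta)$ as fields in place of $(q,v)$. For variations at fixed label, (27) gives

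$$\delta P\simeq\rho_0\eta_\alpha(\partial_\alpha q\cdot\delta v-\partial_\alpha v\cdot\delta q)\simeq\rho_0\eta_\alpha\,\delta\theta_\alpha+\kappa\rho_0\,v\cdot\delta q. \tag{28}$$

The linearization of a variational derivative is formally self-adjoint (the Helmholtz conditions [16]). At fixed $\theta$ we have $\delta v_i=-v_j\partial_i\delta q_j$. Self-adjointness thus requires $\kappa p_iv_j$ to be antisymmetric, and so $\kappa=0$.

Now $\delta P/\delta q=0$, and $j_\alpha=\delta P/\delta\theta_\alpha=\rho_0\eta_\alpha$ has zero divergence. By the Helmholtz conditions, the first property makes $j$ independent of $q$ and its derivatives. The second makes it invariant under the addition of an exact form to $\theta$. Hence $j=j(t,a,[\Omega])$, and $Dj=0$ removes the dependence on $t$. The homotopy formula [16] gives, up to a null density,

$$P=\theta_\alpha\int_0^1j_\alpha(a,[u\Omega])\,du. \tag{29}$$

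That is, $P\,d^na=\theta\wedge\Theta$, where $\Theta(a,[\Omega])$ is an identically closed $(n-1)$-form.

### 4.2 The vorticity charges

*An identically closed form $\Theta(a,[\Omega])$ of degree $l<n$ equals $dN(a,[\Omega])+C\,\Omega^{l/2}$, with $C=0$ for odd $l$.* This is the covariant Poincaré lemma [15]. We include a proof because our coefficients need not be polynomial.

Consider first a form that depends linearly on arbitrary auxiliary functions and their derivatives. If it is closed and of degree below $n$, it is the differential of a form of the same kind, or is zero in degree zero. Indeed, its symbol is annihilated by $p\wedge$, so it is divisible by $p\wedge$, and we may induct on the order.

Apply this to the variation $\delta\Theta$ under $\delta\Omega=d\vartheta$. For $l=0$ it shows that $\Theta$ depends only on $a$, and so is constant. For $l\ge1$ it gives $\delta\Theta=dN_1(\vartheta)$. For any function $\phi$, the form $N_1(d\phi)$ is then closed, so

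$$N_1(d\phi)=d\big(\phi M_0+M_1(d\phi)\big),$$

with $M_0=M_1=0$ if $l=1$. Taking $\phi=1$ gives $dM_0=0$. The expression $N_1(\vartheta)-dM_1(\vartheta)-\vartheta\wedge M_0$ vanishes for exact $\vartheta$, so it can be written $N_2(d\vartheta)$. Therefore

$$\delta\Theta=\delta\Omega\wedge M_0+dN_2(\delta\Omega).$$

Integrating along $u\Omega$, $0\le u\le1$, gives $\Theta=\Theta|_{\Omega=0}+\Omega\wedge\bar M+d\bar N$, with $\bar M$ closed and of degree $l-2$. The first term is exact by the ordinary Poincaré lemma, and induction on $l$ finishes the proof.

Since $\theta\wedge dN\simeq\Omega\wedge N$, equation (29) takes the form stated in (11). Conversely, (3) shows that the last two terms of (11) are conserved.

### 4.3 Material invariants

Let $DG=0$. Then $\phi(a)G$ is a conserved density for every compactly supported $\phi$. Its symmetry vanishes for labels outside the support. Since (24) does not involve the labels, $X_0v$ vanishes identically, so $\tau=Y=0$. Section 4.1 then gives

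$$\frac{\delta(\phi G)}{\delta q}\bigg|_\theta=0,\qquad \partial_\alpha\frac{\delta(\phi G)}{\delta\theta_\alpha}=0$$

for all $\phi$. Taking adjoints, $G$ is independent of $q$ and its derivatives, and is unchanged when an exact form is added to $\theta$. With $DG=0$ this gives $G=G(a,[\Omega])$. The proofs of I and II are complete.

## 5. Quasi-potential flow

The argument of Sec. 3 used the freedom to vary the vorticity. Without that freedom the bound on the order fails, since (7) can have symmetry operators of every order. We must find which of them act locally on the trajectories.

Put $\varphi=S'$ and $\Sigma=\nabla\nabla S$. Then

$$DF=\Sigma F,\qquad D\zeta=\Sigma\zeta+\nabla\varphi,\qquad \psi'=\psi(r+i\varphi),\qquad \mathcal S\psi'=0. \tag{30}$$

### 5.1 Local solutions of the wave equation

*A complex local function with $\mathcal S\Xi=0$ has the form $\Xi=\mathcal A\psi+\chi(x,t)$, where $\mathcal A$ is a symmetry operator and $\mathcal S\chi=0$.* Without labels this is a known type of result for linear equations [17].

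Using the operators of Sec. 3.1, expand

$$\Xi'=R_+\psi'+R_-\psi'^*+\sum_{j\ge2}R_j\zeta_j.$$

By (30), $\partial_t\zeta_j$ involves operators of order at most one. In the $\zeta_j$-components of $\mathcal S\Xi'=0$, the Laplacian applied to an $R_j$ of greatest order therefore cannot be cancelled, so all $R_j=0$. The $\psi'^*$-component has leading term $-k^2R_-$, so $R_-=0$.

The remaining equation is $[\mathcal S,R_+]=0$. Applying (i) degree by degree shows that $R_+$ is field-independent. Varying $S$ alone shows that it is a differential operator. Finally, $\Xi-R_+\psi$ has zero linearization, as required.

### 5.2 Dependence on the labels

From now on all operators are differential. Let $\mathcal M$ be the set of linear differential expressions in $\psi'$ and $\psi'^*$, or equivalently in $r$ and $\varphi$. It is invariant under $D$.

Any linear differential expression $E$ in $\zeta,\varphi$ can be written

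$$E=g(\partial/\partial a)\cdot F^{-1}\zeta\pmod{\mathcal M}.$$

We call the least possible order of $g$ the *label order* of $E$, and set it to $-1$ when $E\in\mathcal M$. Since $\mathrm{div}(\rho\zeta)\in\mathcal M$, the symbol $g_m(K)$ at order $m$ is defined modulo multiples of $K$. The order can be lowered exactly when $g_m(K)\cdot z=0$ for all $K\cdot z=0$. We choose representatives in a fixed linear complement to the multiples of $K$.

By (30), $D(F^{-1}\zeta)\in\mathcal M$, and $D$ commutes with $\partial_\alpha$. Hence $D$ does not raise label order. Moreover, if $DE\in\mathcal M$, the coefficients of $g_m$ are material invariants.

We need two further facts. Symbols of spacetime operators are formed by replacing $(\partial_t,\nabla)$ with $(k_0,k)$.

**(a)** *Suppose $E$ has label order at most $m$ and*

$$DE=\Lambda\big(\psi'/2i\psi\big)+(\text{terms in }\psi'^*),$$

*where $\Lambda$ is a spacetime operator of order at most $m+1$. Then for complex $k$ with $k^2=0$,*

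$$g_m(F^Tk)\cdot F^{-1}k=\Lambda_{m+1}(-v\cdot k,k). \tag{31}$$

*Also, $D$ is injective on $\mathcal M$.*

Write $E=b(\nabla)\cdot\zeta+\Pi\psi'+(\text{terms in }\psi'^*)$, where $b$ has order at most $m$ and $b_m(k)\cdot\zeta=g_m(F^Tk)\cdot F^{-1}\zeta$. By (30), $D(b(\nabla)\cdot\zeta)$ is $b(\nabla)\cdot\nabla\varphi$ plus terms of order at most $m$ in $\zeta$. The latter terms lie in $\mathcal M$, so they have order at most $m-1$ in $r$.

An operator annihilating $\psi'$ is a left multiple of $\mathcal S$, as division with respect to $\partial_t$ shows. The terms in $\psi'$ thus give

$$\big(b(\nabla)\cdot\nabla-\Lambda\big)\circ(2i\psi)^{-1}+D\circ\Pi+O(m-1)=\Pi_1\circ\mathcal S. \tag{32}$$

By subtracting a left multiple of $\mathcal S$, we may assume that $\Pi$ is at most linear in $\partial_1$. If its order exceeded $m$, then $k^2$ would divide $k_0+v\cdot k$ times its symbol. It would then divide the symbol itself, which is impossible. So $\Pi$ has order at most $m$.

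Evaluating the terms of order $m+1$ in (32) at $k_0=-v\cdot k$, $k^2=0$ gives (31). When $b=\Lambda=0$, the same divisibility argument gives $\Pi=0$. Together with its complex conjugate, this proves injectivity.

**(b)** *Suppose a continuous relation among $t,x,v,F$ and finitely many material invariants holds identically. It remains true when $F$ alone is replaced by any matrix $\tilde F$ of positive determinant.*

We construct integral curves of $D$ in the space of fields and their derivatives. Expand $\ell=\log\psi$ in a formal Taylor series about the moving particle. Each homogeneous term is a harmonic polynomial plus a multiple of the squared distance. Equation (7) reads

$$\Delta\ell=-2i(D-v\cdot\nabla)\ell-(\nabla\ell)^2+2V.$$

It determines the non-harmonic part of degree $j+2$ from the terms of degree at most $j+1$ and their time derivatives. The harmonic parts may therefore be arbitrary smooth functions of time. By Borel's lemma, we can give them the initial time derivatives belonging to any prescribed starting point.

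The position follows from $Dx=v$, and the derivatives of $a$ follow from a triangular system of linear ordinary differential equations. The continuity equation preserves $\rho=\rho_0/J$ and its spatial derivatives.

The free functions include $v$, $\rho$ and the trace-free part of $\Sigma$. Since $\mathrm{tr}\,\Sigma=-D\log\rho$, the whole symmetric matrix $\Sigma(t)$ is free. Exponentials of symmetric matrices generate $GL^+(n,\mathbb R)$. Through $DF=\Sigma F$ we can therefore bring $F$ arbitrarily close to $\tilde F$, with arbitrarily small changes in $t,x,v$. Material invariants are constant along the curve, and (b) follows by continuity.

Now fix a null vector $k\ne0$. A rational identity in $\tilde F$ extends to complex invertible matrices, and $(\tilde F^Tk,\tilde F^{-1}k)$ then ranges over all pairs of nonzero vectors with $K\cdot z=0$. Thus *a polynomial identity in $(K,z)$, whose coefficients are material invariants, holds whenever $K\cdot z=0$ if it holds at $(F^Tk,F^{-1}k)$.*

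As a first application, *every material invariant of quasi-potential flow is a function of $a$ alone.* If $DG=0$, its variation at fixed label, $E=G'+\zeta\cdot\nabla G$, obeys $DE=0$. By (31) and the last remark, its label order can be lowered until $E\in\mathcal M$. Injectivity gives $E=0$, and so $G=G(a)$.

### 5.3 Symmetries

For a local symmetry, Sec. 5.1 gives $X\psi=\mathcal A\psi+\chi$, and $XS=\mathrm{Im}(X\psi/\psi)$. Equation (6) reads $DQ-\Sigma Q=\nabla XS$. Linearizing, and putting $E=F^{-1}Q'$, we obtain

$$DE=F^{-1}\left[\nabla(XS)'+(Q\cdot\nabla)\nabla\varphi-(\nabla\varphi\cdot\nabla)Q\right]. \tag{33}$$

Each component of the right side lies in $\mathcal M$.

We may replace $\mathcal A$ by any spacetime operator with field-independent coefficients that differs from it by a left multiple of $\mathcal S$. Let $m\ge1$ be least such that $E$ has label order at most $m$ and some such representative has order at most $m$. Applying (a) to each component, with $g_m$ now a matrix, gives

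$$g_m(F^Tk)F^{-1}k=\left[\mathcal A_m(-v\cdot k,k)+\delta_{m1}\,Q\cdot k\right]F^{-1}k,\qquad k^2=0. \tag{34}$$

Suppose $m\ge2$. By (b), $F$ may be rescaled with everything else fixed. The two sides have degrees $m-1$ and $-1$ in $F$, so both vanish. The vanishing of the left side lowers the label order of $E$.

For nonzero null $k$, the vectors $\mathrm{Re}\,k$ and $\mathrm{Im}\,k$ are independent, so $v\cdot k$ takes every complex value. Hence $\mathcal A_m(k_0,k)$ vanishes whenever $k^2=0$. For $n\ge2$ the polynomial $k^2$ has no repeated factor, so it divides $\mathcal A_m$. The order of $\mathcal A$ can then be lowered as well, contradicting the choice of $m$.

Thus $m=1$, and we may write $\mathcal A=\tau\partial_t+Y\cdot\nabla+\gamma$, with coefficients that are complex functions of $x,t$. By (34) and (b), $g_1(K)z$ is parallel to $z$ whenever $K\cdot z=0$. Apply (iii) to the form $\nu\cdot g_1(K)z$, with $z$ in the role of $k$. On these pairs $g_1(K)z=(\eta\cdot K)z$, where $\eta$ is real and depends linearly on $g_1$. So $\eta$ is a material invariant, and $\eta=\eta(a)$.

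Null vectors span $\mathbb C^n$, so (34) now gives

$$Q=\tau v-Y+F\eta(a).$$

Since $Q$ is real for every $v$, both $\tau$ and $Y$ are real.

The commutator $[\mathcal S,\mathcal A]$ has order at most two and annihilates $\psi'$, so it is a function times $\mathcal S$. Comparing coefficients gives

$$\nabla\tau=0,\qquad \partial_iY_j+\partial_jY_i=\dot\tau\delta_{ij},\qquad i\partial_tY+\tfrac12\Delta Y+\nabla\gamma=0.$$

These imply (8) with $A$ constant. Equation (26) and fact (iv) then give (9) and the constancy of $\kappa$.

Conversely, any such $Q$ satisfies (4), and its velocity variation (24) is the gradient of

$$\tau\partial_tS+Y\cdot\nabla S-\tfrac14\ddot\tau x^2-\dot c\cdot x.$$

Adding a suitable function of $t$ gives $XS$. This proves III.

### 5.4 Conservation laws

For a conserved density $P$, define $\lambda$ and $\mu$ by

$$(P/J)'\simeq\rho\,\lambda\cdot\zeta-\mu\varphi. \tag{35}$$

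The time derivative of (35) is a divergence. Use (30) and $D\varphi=\mathcal L\,\mathrm{div}(\rho\zeta)$, and integrate by parts. The coefficients of $\varphi$ and $\zeta$ give

$$\partial_t\mu+\mathrm{div}(\mu v+\rho\lambda)=0,\qquad(\partial_t+L_v)\lambda=-\nabla\mathcal L\mu. \tag{36}$$

The label components of $d\lambda$ are therefore material invariants, hence functions of $a$. In particular, $d\lambda'$ has label order at most one.

We show that $\mu$ and $\lambda$ are Eulerian, meaning that they depend only on $x,t,\rho,S$ and spatial derivatives. Modulo $\mathcal M$, the pair $(\mu',\lambda')$ also obeys (36). Suppose $\mu'$ has label order $j\ge0$. The second equation makes the label order $l$ of $\lambda'$ at least $j+3$. The bound on $d\lambda'$ makes its symbol, as a one-form, parallel to $k$. Hence $\mathrm{div}(\rho\lambda')$ has label order $l+1>j$, contradicting the first equation. So $\mu'\in\mathcal M$.

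Let $\sigma$ be the variation of $\lambda$ under a relabelling $\eta(a)$ with $\kappa=0$. By (36), $(\partial_t+L_v)\sigma=0$ and $\mathrm{div}(\rho\sigma)=0$. The first equation gives $\sigma=\sigma_\alpha(a)\nabla a_\alpha$, and (iv) gives $\sigma=0$. Such relabellings realize every variation of finitely many derivatives of $a$ that preserves $\rho$ and its derivatives. So $\mu$ and $\lambda$ are Eulerian.

It follows that $d\lambda$ is unchanged when $F$ is multiplied by a unimodular matrix at fixed Eulerian data. Its label components depend only on $a$, so they form an $SL(n)$-invariant two-form. For $n\ge3$ this vanishes. For $n=2$, $d\lambda$ is a constant multiple of $\rho\,dx_1\wedge dx_2$. The constant is zero, because $\rho$ has nonzero variational derivative with respect to $\rho$ and so is not the divergence of an Eulerian current.

For $n\ge2$, an identically closed local one-form in the fields $\rho,S$ over a simply connected region is exact [18]. Thus $\lambda=\nabla\nu$ with $\nu$ local. Adding a function of $t$ to $\nu$, we obtain $D\nu=-\mathcal L\mu$.

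With the first of (36), this says that $\Xi=\psi(\nu-i\mu/2\rho)$ solves (7). By Sec. 5.1,

$$(P/J)'\simeq\nu\rho'-\mu\varphi=2\,\mathrm{Re}\left[\psi'^*(\mathcal A\psi+\chi)\right].$$

Symmetry of the second variation makes $\mathcal A$ formally self-adjoint. The right side is then the variation of the density in (13), divided by $J$. Conversely, (13) is conserved because $\psi$, $\mathcal A\psi$ and $\chi$ all solve (7). This proves IV.

## 6. Linear superposition and hidden symmetries

**Superposition.** *For $n\ge2$, no local transformation of the trajectories induces $\psi\to\psi+\epsilon\chi$ with a fixed nonzero solution $\chi$.* By III, $X\rho=-\mathrm{div}(\rho Q)$ does not contain the undifferentiated phase, whereas $2\,\mathrm{Re}(\psi^*\chi)$ does.

The displacement that does produce superposition is obtained by integrating (6) along each path:

$$F^{-1}Q\big|_t=F^{-1}Q\big|_0+\int_0^tF^{-1}\nabla\,\mathrm{Im}(\chi/\psi)\,dt. \tag{37}$$

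Our result says that this dependence on the history cannot be replaced by finitely many instantaneous derivatives. There is no conflict with the relabelling found in [4]. That contains the derivative of $q$ with respect to a parameter in a family of solutions, which is not a local function of one flow.

**Hidden symmetries.** By Sec. 5.3, a symmetry operator acts locally on the trajectories only if it is equivalent to a first-order spacetime operator. Its spatial form then has order at most two, with second-order symbol proportional to $k^2$. This excludes the Runge–Lenz vector of hydrogen and the square of the angular momentum.

The expectation values of these operators are conserved in quasi-potential flow. They are nevertheless not Noether charges of the trajectory action at any order, since on such flows (11) reduces to $P_0$ and a null density.

**Point symmetries.** The list in [4] is the case of (9) in which $\dddot\tau=\ddot c=\mathcal V=0$. Some potentials admit more. For $V=\frac12\omega_0^2x^2$, the conditions are $\dddot\tau+4\omega_0^2\dot\tau=0$ and $\ddot c+\omega_0^2c=0$. In three dimensions these give twelve parameters, where that list gives four. They are the trajectory form of Niederer's oscillator group [5].

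**One dimension.** The hypothesis $n\ge2$ is necessary. For $n=1$ and any formally self-adjoint symmetry operator, $X\rho=2\,\mathrm{Im}(\psi^*\mathcal A\psi)$ is the $x$-derivative of a bilinear local function. Dividing that function by $-\rho$ gives a local symmetry $Q$. The free particle then has local trajectory symmetries of arbitrarily high order.

## 7. Conclusion

We have determined the local symmetries and conserved densities of the quantum trajectory law to all orders, in every dimension above one. Allowing dependence on the deformation adds only relabellings built from the Cauchy invariants. The accompanying charges are functions of those invariants and, in odd dimensions, the helicity. On flows that represent wavefunctions, every local symmetry displaces the trajectories by a point transformation, and the labels supply no conserved density beyond those of wave mechanics.

The analysis concerns spinless systems with a scalar potential, in regions free of nodes. It does not cover spin, vector potentials, or nonlocal transformations such as (37).
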